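\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\iota}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\otimes}
\newcommand{\AlA}{A\otimes_{\ell}A}
\newcommand{\ArA}{A\otimes_{r}A}
\newcommand{\lB}[1]{{}_{B}#1}
\newcommand{\lC}[1]{{}_{C}#1}
\newcommand{\fA}{A^{\sqcup}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}

\title[Integrals and adjoints of convolution operators]{Integrals on algebraic quantum groupoids\\ and adjoints of convolution operators}
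\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Timmermann's results on integrals on regular multiplier Hopf algebroids: faithfulness, uniqueness up to scaling, and the existence of a modular automorphism and of a modular element. The proof is built on one formula, which gives the adjoint of a convolution operator for the bilinear form defined by an integral. Uniqueness is obtained without the local projectivity that was assumed before.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article contains a short proof of the \emph{four basic properties of integrals on algebraic quantum groupoids}. For multiplier Hopf algebras, these properties are due to Van Daele \cite{VD}: a non-zero left integral is faithful, is unique up to a scalar, has a modular automorphism, and differs from each non-zero right integral by an invertible multiplier. Timmermann \cite{T} extended them to regular multiplier Hopf algebroids. There, the total algebra $A$ comes with two base algebras $B,C$ and with two comultiplications, and integrals are taken relative to a pair of functionals on $B$ and $C$, the base weight. We prove his results in the following form; the terms are explained in Sections \ref{sec:algebroids}, \ref{sec:integrals} and \ref{sec:counital}.

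\begin{maintheorem}
Let $\phi$ be a full left integral on a regular multiplier Hopf algebroid with an antipodal base weight.
\begin{enumerate}
\item If the base weight is modular and $\phi$ is faithful, then the space of left integrals is equal to $M(B)\cdot\phi$ and to $\phi\cdot M(B)$.
\end{enumerate}
If the base weight is counital, then it is modular and the following hold.
\begin{enumerate}\setcounter{enumi}{1}
\item $A\cdot\phi=\phi\cdot A$. If $\phi$ is faithful, then it has a modular automorphism.
\item If $\phi$ is faithful, then each right integral $\psi$ is equal to $\delta\cdot\phi$ for a unique $\delta\in M(A)$, and $\delta$ is invertible if $\psi$ is full.
\item If $B$ has local units and the left $B$-module $A$ is locally projective, then every full left or right integral is faithful.
\end{enumerate}
The same holds with left and right integrals, and $B$ and $C$, interchanged.
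\end{maintheorem}

This covers Theorems 4.2.9, 6.1.2, 6.4.1 and Corollary 6.2.1 of \cite{T}, and the existence statements in Theorems 6.1.3 and 6.3.1 there. The formulas that accompany the last two theorems are proved in Section \ref{sec:formulas}. Our hypotheses are weaker in two places. In \cite{T}, both (1) and (4) require $B$ and $C$ to be firm and four module structures on $A$ to be locally projective. We need none of this in (1), and only one of the four modules in (4).

\smallskip

What is the \emph{idea of the proof}?

Consider first a Hopf algebra with antipode $S$ and a left integral $\phi$, and write $\lambda(\upsilon)=(\upsilon\oo\id)\circ\Delta$ for the convolution with a functional $\upsilon$. Then
\begin{align}\label{eq:intro}
 \phi(\lambda(\upsilon\circ S)(a)\,b)=\phi(a\,\lambda(\upsilon)(b)).
\end{align}
On a multiplier Hopf algebroid, this formula remains true if the left comultiplication is used on the left and the right comultiplication on the right. We then choose $\upsilon$ in two ways. If $\upsilon\circ S$ is a right integral, then the two sides of \eqref{eq:intro} show that the density of a second left integral with respect to $\phi$ multiplies $B$ into $B$, once from the left and once from the right. This is (1). If $\upsilon=c\cdot\psi$ with a right integral $\psi$, then the left side lies in $\phi\cdot A$ and the right side in $A\cdot\psi$, as functions of $b$. This gives (2), and (3) and (4) follow quickly. For the second choice we need that the two comultiplications define the same convolution operators, which we deduce directly from the counit.

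\smallskip

What is \emph{taken from earlier work}?

The setting, the convolution operators and the statements are Timmermann's, and his proofs are the only ones known to us in this generality. Formula \eqref{eq:intro} is a reformulation of the strong invariance of integrals; see \cite{VD}, \cite[Proposition 1.1]{VD2} and \cite[Proposition 3.1.1]{T}. For weak multiplier Hopf algebras, the identity \eqref{eq:crossing} behind (2) is due to Van Daele and Wang \cite[Proposition 1.6]{VDW}. The construction of the multiplier in (3) is standard. Our proof of (4) shortens the argument of \cite{VD} and \cite{T}, which also applies first the antipode and then the counit.

The gain lies in what can be left out. For uniqueness, \cite{T} uses a separation lemma for slice maps on locally projective modules and a description of $M(B)$ in terms of the comultiplication; both are replaced by the single line \eqref{eq:uniqueness}. The two kinds of convolution are compared in \cite[Lemma 6.1.1]{T} under the assumption that enough functionals separate the points of $A$. Lemma \ref{lem:convolution} needs no such assumption, so it can be used before faithfulness is known, and it reduces the proof of (2) to three equalities. No result on integrals is quoted from \cite{T}.

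\subsection*{Plan}
We list the facts on multiplier Hopf algebroids that we use (\emph{Section \ref{sec:algebroids}}), prove the adjoint formula (\emph{Section \ref{sec:integrals}}) and deduce uniqueness (\emph{Section \ref{sec:uniqueness}}). We then bring in counitality (\emph{Section \ref{sec:counital}}) and complete the proof of the Main Theorem (\emph{Section \ref{sec:key}}). The accompanying formulas come last (\emph{Section \ref{sec:formulas}}).

\subsection*{Preliminaries}
Algebras are complex and need not be unital, $\id$ is an identity map, and products of subspaces denote linear spans. Let $A$ be a non-degenerate algebra with $A^{2}=A$. We write $L(A)$, $R(A)$ and $M(A)$ for its left, right and two-sided multipliers. Since $A^{2}=A$, we have $(ma)m'=m(am')$ for $m\in L(A)$, $a\in A$, $m'\in R(A)$.

For a functional $\omega$ on $A$, we put $(b\cdot\omega)(a)=\omega(ab)$ and $(\omega\cdot b)(a)=\omega(ba)$, where $b$ may also be a multiplier. We call $\omega$ \emph{faithful} if the maps $b\mapsto b\cdot\omega$ and $b\mapsto\omega\cdot b$ are injective on $A$; they are then injective on multipliers as well. A \emph{modular automorphism} of $\omega$ is an automorphism $\sigma$ of $A$ with $\omega(ab)=\omega(b\sigma(a))$, that is, $\omega\cdot a=\sigma(a)\cdot\omega$. Composition of maps is often written as juxtaposition, as in $\omega S$.

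\section{Regular multiplier Hopf algebroids}\label{sec:algebroids}

\subsection{The structure maps}
Throughout, $\mathcal{A}$ is a regular multiplier Hopf algebroid in the sense of Timmermann and Van Daele \cite{TVD}, with the conventions of \cite[Section 2]{T}. We use the following axioms and theorems of \cite{TVD}, none of which involves integrals. The letters $a,b,c,d$ denote elements of $A$; unless stated otherwise, $x,x'\in B$ and $y,y'\in C$.

\begin{itemize}
\item[(H1)] The algebra $A$ is non-degenerate and $A^{2}=A$. The base algebras $B,C\subseteq M(A)$ commute, and $BA=AB=CA=AC=A$. The antipode $S$ is an anti-automorphism of $A$ whose extension to $M(A)$ interchanges $B$ and $C$.
\end{itemize}
Thus $M(B)$ and $M(C)$ are commuting subalgebras of $M(A)$, and $m\in L(A)$ lies in $M(B)$ if and only if $mB+Bm\subseteq B$. Let $\AlA$ and $\ArA$ be the quotients of $A\oo A$ by the relations
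\begin{align*}
 xa\oo b=a\oo S(x)b \qquad\text{and}\qquad aS(y)\oo b=a\oo by,
\end{align*}
respectively. The first is a right and the second a left $A\oo A$-module.
\begin{itemize}
\item[(H2)] Both modules are non-degenerate over $A\oo1$ and over $1\oo A$. The comultiplications $\Delta_{B}$ and $\Delta_{C}$ are actions of $A$ by module maps, on $\AlA$ from the left and on $\ArA$ from the right. The products
\begin{align*}
 \Delta_{B}(a)(b\oo1),\quad \Delta_{B}(a)(1\oo b),\qquad (b\oo1)\Delta_{C}(a),\quad (1\oo b)\Delta_{C}(a)
\end{align*}
exist in $\AlA$ and $\ArA$, respectively, and each of the four families spans its space. Both comultiplications satisfy
$\Delta(xyax'y')=(y\oo x)\Delta(a)(y'\oo x')$.
By (H1), this extends to $x,x'\in M(B)$ and $y,y'\in M(C)$.
\item[(H3)] In the appropriate threefold balanced tensor products,
\begin{align*}
 (\Delta_{B}\oo\id)(\Delta_{B}(a)(1\oo d))(b\oo1\oo1)&=(\id\oo\Delta_{B})(\Delta_{B}(a)(b\oo1))(1\oo1\oo d),\\
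 (\Delta_{B}\oo\id)((1\oo d)\Delta_{C}(a))(b\oo1\oo1)&=(1\oo1\oo d)(\id\oo\Delta_{C})(\Delta_{B}(a)(b\oo1)).
\end{align*}
\end{itemize}
A $B$-linear map $f\colon A\to B$ and a $C$-linear map $g\colon A\to C$ define \emph{slice maps}
\begin{align*}
 (f\odot\id)(a\oo b)&=S(f(a))b, & (\id\odot g)(a\oo b)&=S^{-1}(g(b))a &&\text{on }\AlA,\\
 (f\odot\id)(a\oo b)&=bS^{-1}(f(a)), & (\id\odot g)(a\oo b)&=aS(g(b)) &&\text{on }\ArA.
\end{align*}
Here $f,g$ are linear for left multiplication in the first line and for right multiplication in the second.
\begin{itemize}
\item[(H4)] There are counits $\lB\eps\colon A\to B$ and $\eps_{C}\colon A\to C$. Put $\lC\eps=S\circ\lB\eps$ and $\eps_{B}=S\circ\eps_{C}$. Each of the four maps is linear over the algebra, and on the side, shown by its index, and
\begin{gather*}
 (\lB\eps\odot\id)(\Delta_{B}(a)(1\oo b))=ab=(\id\odot\lC\eps)(\Delta_{B}(a)(b\oo1)),\\
 (\eps_{B}\odot\id)((1\oo b)\Delta_{C}(a))=ba=(\id\odot\eps_{C})((b\oo1)\Delta_{C}(a)).
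\end{gather*}
\item[(H5)] The map $\AlA\to A$, $p\oo q\mapsto S(p)q$, sends $\Delta_{B}(a)(1\oo b)$ to $\eps_{B}(a)b$.
\item[(H6)] The maps $p\oo q\mapsto S(q)\oo S(p)$ between $\AlA$ and $\ArA$ send $\Delta_{B}(a)(b\oo1)$ to $(1\oo S(b))\Delta_{C}(S(a))$, and $(b\oo1)\Delta_{C}(a)$ to $\Delta_{B}(S(a))(1\oo S(b))$.
\item[(H7)] If $(S(c)\oo1)\Delta_{C}(b)=\sum_{i}c_{i}\oo b_{i}$, then $c\oo b=\sum_{i}\Delta_{B}(b_{i})(S^{-1}(c_{i})\oo1)$.
\end{itemize}

\subsection{Symmetries}
The opposite $\mathcal{A}^{\op}$ and the co-opposite $\mathcal{A}^{\co}$ are regular multiplier Hopf algebroids with antipode $S^{-1}$ \cite{TVD}. In $\mathcal{A}^{\op}$, all products are reversed, $\Delta_{B}$ and $\Delta_{C}$ change places, and left and right indices are interchanged. In $\mathcal{A}^{\co}$, the tensor factors are flipped and the base algebras change places. By (H6), $S$ is an isomorphism from $\mathcal{A}$ to $\mathcal{A}^{\op,\co}$. We write ``by op'' or ``by co'' when we apply a result to $\mathcal{A}^{\op}$ or $\mathcal{A}^{\co}$.

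\section{Integrals and the adjoint formula}\label{sec:integrals}

\subsection{Base weights and convolution operators}

\begin{definition}
An \emph{antipodal base weight} consists of faithful functionals $\mu_{B}$ on $B$ and $\mu_{C}$ on $C$ with $\mu_{B}S=\mu_{C}$ and $\mu_{C}S=\mu_{B}$. It is \emph{modular} if $\mu_{B}(xx')=\mu_{B}(S^{2}(x')x)$ or, equivalently, $\mu_{C}(yy')=\mu_{C}(y'S^{2}(y))$ always holds.
\end{definition}

We fix an antipodal base weight. For a functional $\omega$ on $A$, we denote by $\lB\omega$ and $\omega_{B}$ a left and a right $B$-linear map $A\to B$ whose composition with $\mu_{B}$ is $\omega$, and define $\lC\omega$ and $\omega_{C}$ in the same way. These \emph{factorizations} are unique if they exist, since $\mu_{B}$ and $\mu_{C}$ are faithful. Let $\fA$ be the space of functionals that have all four. We have
\begin{align}\label{eq:factorizations}
 \lB(b\cdot\omega)(a)=\lB\omega(ab),\qquad \lB(\omega S^{\pm1})=S^{\mp1}\circ\omega_{C}\circ S^{\pm1},
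\end{align}
and the analogous formulas by op and co. In particular, $\fA S=\fA$.

Whenever the required factorization exists, we define \emph{convolution operators} $\lambda(\omega),\rho(\omega)\colon A\to L(A)$ and $\lambda'(\omega),\rho'(\omega)\colon A\to R(A)$ by
\begin{align*}
 \lambda(\omega)(a)\,b&=(\lB\omega\odot\id)(\Delta_{B}(a)(1\oo b)), & \rho(\omega)(a)\,b&=(\id\odot\lC\omega)(\Delta_{B}(a)(b\oo1)),\\
 b\,\lambda'(\omega)(a)&=(\omega_{B}\odot\id)((1\oo b)\Delta_{C}(a)), & b\,\rho'(\omega)(a)&=(\id\odot\omega_{C})((b\oo1)\Delta_{C}(a)).
\end{align*}
Passing to op interchanges primed and unprimed operators, and passing to co interchanges $\lambda$ and $\rho$. Note that
\begin{align}\label{eq:covered}
 \lambda(b\cdot\omega)(a)=(\lB\omega\odot\id)(\Delta_{B}(a)(b\oo1))\in A.
\end{align}
By (H2), \emph{these elements span $CA=A$ if $\lB\omega$ is surjective}. The same applies to $\rho(b\cdot\omega)(a)$, $\lambda'(\omega\cdot b)(a)$ and $\rho'(\omega\cdot b)(a)$, with $\lC\omega$, $\omega_{B}$ and $\omega_{C}$ in place of $\lB\omega$.

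On $\AlA$, we have $\omega\circ(\lB\upsilon\odot\id)=\upsilon\circ(\id\odot\lC\omega)$, because the two sides send $p\oo q$ to
$\mu_{C}(S(\lB\upsilon(p))\,\lC\omega(q))=\mu_{B}(S^{-1}(\lC\omega(q))\,\lB\upsilon(p))$.
Evaluating on $\Delta_{B}(a)(1\oo b)$ and using op, we obtain the Fubini formulas
\begin{align}\label{eq:fubini}
 \omega(\lambda(\upsilon)(a)\,b)=\upsilon(\rho(b\cdot\omega)(a)),\qquad
 \omega(b\,\lambda'(\upsilon)(a))=\upsilon(\rho'(\omega\cdot b)(a)).
\end{align}
By co, they also hold with $\lambda$ and $\rho$ interchanged.

\subsection{Integrals}

\begin{definition}
A \emph{left integral} is a functional $\phi\in\fA$ with $\rho(\phi)=\lC\phi$. It is \emph{full} if $\lB\phi$ and $\phi_{B}$ are surjective. A \emph{right integral} is a functional $\psi\in\fA$ with $\lambda(\psi)=\lB\psi$. It is \emph{full} if $\lC\psi$ and $\psi_{C}$ are surjective.
\end{definition}

These are the total integrals of \cite{T}: the map $\lC\phi$ is the partial left integral, and the existence of $\lB\phi$ and $\phi_{B}$ is the quasi-invariance of the base weight. Since $\mu_{C}$ is faithful, $\phi$ is faithful if and only if $\lC\phi$ is. If $\phi$ is full, then $B=\lB\phi(BA)=B^{2}$. In that case, the modularity relations extend to the case where one of the two factors is a multiplier.

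\begin{lemma}\label{lem:strong}
A left integral $\phi$ satisfies $\rho'(\phi)=\phi_{C}=\lC\phi$ and
\begin{align}\label{eq:strong}
 S(\rho(b\cdot\phi)(a))=\rho'(\phi\cdot a)(b).
\end{align}
\end{lemma}
\begin{proof}
By (H2), $\rho(\phi)(ay)=\rho(\phi)(a)y$. So $\lC\phi$ is right $C$-linear and equals $\phi_{C}$. With the notation of (H7), we have
\begin{align*}
 \Delta_{B}(a)(c\oo b)=\sum_{i}\Delta_{B}(ab_{i})(S^{-1}(c_{i})\oo1).
\end{align*}
We apply $\id\odot\lC\phi$, use the invariance of $\phi$ on the right side, and then apply $S$:
\begin{align*}
 S(c)\,S(\rho(b\cdot\phi)(a))=\sum_{i}c_{i}S(\phi_{C}(ab_{i}))=S(c)\,\rho'(\phi\cdot a)(b).
\end{align*}
This is \eqref{eq:strong}. The same calculation without $a$ gives $S(c)\,\lC\phi(b)=S(c)\rho'(\phi)(b)$.
\end{proof}

Hence $\mathcal{A}$ and $\mathcal{A}^{\op}$ have the same left integrals and the same right integrals, while co interchanges the two kinds. Since $S$ is an isomorphism onto $\mathcal{A}^{\op,\co}$ that preserves the base weight, composition with $S^{\pm1}$ also interchanges left and right integrals, and preserves fullness and faithfulness. For a right integral $\psi$, we have $\lambda(\psi)=\lambda'(\psi)=\lB\psi=\psi_{B}$, and we denote this $B$-bilinear map by $\Psi$. If the base weight is modular, then bilinearity gives
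\begin{align}\label{eq:base-modular}
 \psi(ax)=\psi(S^{2}(x)a),\qquad \phi(ya)=\phi(aS^{2}(y)).
\end{align}

\subsection{The adjoint formula}

\begin{proposition}\label{prop:adjoint}
Let $\phi$ be a left integral, $\psi$ a right integral and $\upsilon\in\fA$. Then
\begin{gather}
 \phi(\lambda(\upsilon S)(a)\,b)=\upsilon S(\rho(b\cdot\phi)(a))=\phi(a\,\lambda'(\upsilon)(b)),\label{eq:adjoint}\\
 \psi(\rho(\upsilon)(a)\,b)=\upsilon(\lambda(b\cdot\psi)(a))=\psi(a\,\rho'(\upsilon S)(b)).\label{eq:adjoint-right}
\end{gather}
\end{proposition}
\begin{proof}
In \eqref{eq:adjoint}, the first equality is \eqref{eq:fubini}, and the second is \eqref{eq:strong} followed by \eqref{eq:fubini}. The co-version of \eqref{eq:adjoint}, with $\upsilon S$ in place of $\upsilon$, is \eqref{eq:adjoint-right}.
\end{proof}

We take $\upsilon=\psi$ and $\upsilon=\psi S^{-1}$ in \eqref{eq:adjoint} and get
\begin{align}
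 \phi(\lambda(\psi S)(a)\,b)&=\phi(a\Psi(b))=\mu_{B}(\phi_{B}(a)\Psi(b))=\psi(\phi_{B}(a)b),\label{eq:A}\\
 \phi(a\,\lambda'(\psi S^{-1})(b))&=\phi(\Psi(a)b)=\mu_{B}(\Psi(a)\,\lB\phi(b))=\psi(a\,\lB\phi(b)).\label{eq:B}
\end{align}

\begin{corollary}\label{cor:inclusion}
Let $\omega$ and $\omega_{0}$ be integrals, each left or right, with $\omega_{0}$ full. Then $\omega\cdot A\subseteq\omega_{0}\cdot A$ and $A\cdot\omega\subseteq A\cdot\omega_{0}$. Moreover, $\Psi$ is surjective for every full right integral $\psi$.
\end{corollary}
\begin{proof}
Replacing $b$ by $bc$ in \eqref{eq:A}, we find $\psi\cdot(\phi_{B}(a)b)=\phi\cdot(\lambda(\psi S)(a)b)$. So $\psi\cdot A\subseteq\phi\cdot A$ if $\phi$ is full. By op and co, both inclusions hold whenever $\omega$ and $\omega_{0}$ are of different kinds. If they are of the same kind, pass through $\omega_{0}S$.

Let $\psi$ be full and $\phi=\psi S$. For each $b$, there is a $b'$ with $b\cdot\phi=b'\cdot\psi$, and then $\lB\phi(ab)=\Psi(ab')$ by \eqref{eq:factorizations}. Thus $B=\lB\phi(A^{2})\subseteq\Psi(A)$.
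\end{proof}

\section{Uniqueness of integrals}\label{sec:uniqueness}

\begin{theorem}\label{thm:uniqueness}
Let the base weight be modular and let $\phi$ be a full and faithful left integral. Then the space of left integrals is equal to $\phi\cdot M(B)$ and to $M(B)\cdot\phi$.
\end{theorem}
\begin{proof}
By op, it suffices to treat $\phi\cdot M(B)$. Let $z\in M(B)$. The two factorizations of $\phi\cdot z$ over $C$ are $a\mapsto\phi_{C}(za)$, and those over $B$ are $a\mapsto\phi_{B}(za)$ and, by modularity, $a\mapsto\lB\phi(a)S^{-2}(z)$. By (H2), $\rho(\phi\cdot z)(a)=\rho(\phi)(za)=\phi_{C}(za)$. So $\phi\cdot z$ is a left integral.

Conversely, let $\phi'$ be a left integral. By Corollary \ref{cor:inclusion} and faithfulness, the relation $\phi'\cdot a=\phi\cdot(\beta a)$ defines a left multiplier $\beta$ of $A$, and $\phi'=\phi\cdot\beta$. Let $\psi=\phi S$. We apply \eqref{eq:B} first to $\phi'$ and then to $\phi$:
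\begin{align}\label{eq:uniqueness}
 \phi'(\Psi(a)b)=\phi'(a\,\lambda'(\phi)(b))=\phi((\beta a)\,\lambda'(\phi)(b))=\phi(\Psi(\beta a)b).
\end{align}
As functionals of $b$, the outer terms are $\phi\cdot(\beta\Psi(a))$ and $\phi\cdot\Psi(\beta a)$. Hence $\beta\Psi(a)=\Psi(\beta a)$, and $\beta B\subseteq B$ because $\Psi$ is surjective.

Now read them as functionals of $a$. By \eqref{eq:B} and \eqref{eq:base-modular}, they are
\begin{align*}
 \psi(S^{2}(\lB\phi'(b))\,a)\qquad\text{and}\qquad\psi(S^{2}(\lB\phi(b))\,\beta a).
\end{align*}
Since $\psi$ is faithful, $S^{2}(\lB\phi(b))\beta=S^{2}(\lB\phi'(b))$, and $B\beta\subseteq B$ because $\phi$ is full. Thus $\beta\in M(B)$.
\end{proof}

\section{Counital base weights}\label{sec:counital}

\begin{definition}
The base weight is \emph{counital} if $\mu_{B}\circ\lB\eps=\mu_{C}\circ\eps_{C}$. We then denote this functional by $\eps$.
\end{definition}

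\emph{From now on, the base weight is counital.} Then $\eps$ lies in $\fA$, its factorizations are the four maps in (H4), and its four convolution operators are the identity. In particular, counitality is preserved by op and co.

Let $\omega\in\fA$ and $L=\lambda(b\cdot\omega)\colon A\to A$. By (H2), $L$ is $B$-bilinear. If we apply $\lB\omega\odot\id$ to the first two tensor factors in (H3) and use $\Delta(ya)=(y\oo1)\Delta(a)$, we get
\begin{align}
 (L\oo\id)(\Delta_{B}(a)(1\oo d))&=\Delta_{B}(L(a))(1\oo d),\label{eq:coass}\\
 (L\oo\id)((1\oo d)\Delta_{C}(a))&=(1\oo d)\Delta_{C}(L(a)).\label{eq:mixed}
\end{align}

\begin{lemma}\label{lem:convolution}
Let $\upsilon$ lie in $A\cdot\fA$ or in $\fA\cdot A$. Then $\upsilon\in\fA$, the operators $\lambda(\upsilon)=\lambda'(\upsilon)$ and $\rho(\upsilon)=\rho'(\upsilon)$ map $A$ to $A$, and $\eps\circ\lambda(\upsilon)=\upsilon$.
\end{lemma}
\begin{proof}
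Let $\upsilon=b\cdot\omega$ with $\omega\in\fA$, and let $L=\lambda(\upsilon)$. By \eqref{eq:factorizations}, $\lB\upsilon$ and $\lC\upsilon$ exist. By the Fubini formula, $\eps(L(a))=\omega(\rho(\eps)(a)b)=\upsilon(a)$. Since $L$ is $B$-bilinear,
\begin{align}\label{eq:counit-L}
 \lB\upsilon=\lB\eps\circ L,\qquad \upsilon_{B}=\eps_{B}\circ L;
\end{align}
in particular, $\upsilon_{B}$ exists. Applying $\eps_{B}\odot\id$ to \eqref{eq:mixed}, we obtain $d\,\lambda'(\upsilon)(a)=d\,L(a)$. The statements on $\upsilon_{C}$ and $\rho$ follow by co, and those on $\fA\cdot A$ by op.
\end{proof}

\begin{lemma}\label{lem:modular}
If there is a full left integral $\phi$, then the base weight is modular.
\end{lemma}
\begin{proof}
By \eqref{eq:counit-L} for $\upsilon=b\cdot\phi$, the image of $\lB\eps$ contains $\lB\phi(A^{2})=B$. The map in (H5) takes the same value on $yp\oo q$ and on $p\oo S(y)q$, so $\eps_{B}(ya)=\eps_{B}(S(y)a)$ by (H2). With $y=S(x)$, we get
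\begin{align*}
 \mu_{B}(\lB\eps(a)x)=\mu_{C}(y\,\lC\eps(a))=\eps(ya)=\eps(S(y)a)=\mu_{B}(S^{2}(x)\,\lB\eps(a)).
\end{align*}
Since $\lB\eps$ is surjective, this is the claim.
\end{proof}

\section{The modular automorphism, the modular element and faithfulness}\label{sec:key}

In this section, $\phi$ is a full left integral.

\subsection{The modular automorphism}

\begin{theorem}\label{thm:automorphism}
For every full right integral $\psi$, we have $A\cdot\phi=\phi\cdot A=A\cdot\psi=\psi\cdot A$. If $\phi$ is faithful, then it has a unique modular automorphism $\sigma$.
\end{theorem}
\begin{proof}
Put $\upsilon=c\cdot\psi$ and $\omega=\phi\cdot a$. Both lie in $\fA$ by Lemma \ref{lem:convolution}. By \eqref{eq:adjoint}, the same lemma and \eqref{eq:adjoint-right},
\begin{align}\label{eq:crossing}
 \phi(\lambda(\upsilon S)(a)\,b)=\phi(a\,\lambda'(\upsilon)(b))=\omega(\lambda(c\cdot\psi)(b))=\psi(b\,\rho'(\omega S)(c)).
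\end{align}
Now $\upsilon S=(\psi S)\cdot S^{-1}(c)$ and $\omega S=S^{-1}(a)\cdot(\phi S)$. So, by the lemma again, \eqref{eq:crossing} says that $\phi\cdot u=v\cdot\psi$ for the elements
\begin{align*}
 u=\lambda'\big((\psi S)\cdot S^{-1}(c)\big)(a),\qquad v=\rho\big(S^{-1}(a)\cdot(\phi S)\big)(c)
\end{align*}
of $A$. Since $\psi S$ and $\phi S$ are full, the elements $u$ span $A$ as $a$ and $c$ vary, and so do the elements $v$; see \eqref{eq:covered}. Hence $\phi\cdot A=A\cdot\psi$. Corollary \ref{cor:inclusion} gives the other equalities.

We may take $\psi=\phi S$, so $A\cdot\phi=\phi\cdot A$. If $\phi$ is faithful, the relation $\phi\cdot a=\sigma(a)\cdot\phi$ therefore defines a linear bijection $\sigma$ of $A$. It is multiplicative because $\phi\cdot ab=\sigma(a)\cdot\phi\cdot b=\sigma(a)\sigma(b)\cdot\phi$.
\end{proof}

By Corollary \ref{cor:inclusion}, the spaces $A\cdot\omega$ and $\omega\cdot A$ are the same for all full integrals $\omega$. Faithfulness of $\omega$ means that both separate the points of $A$. So \emph{if one full integral is faithful, then all are}.

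\subsection{The modular element}

\begin{theorem}\label{thm:element}
Let $\phi$ be faithful. For every right integral $\psi$, there is a unique $\delta\in M(A)$ with $\psi=\delta\cdot\phi$. If $\psi$ is full, then $\delta$ is invertible.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:inclusion} and Theorem \ref{thm:automorphism}, we can define $a\delta,\delta b\in A$ by
\begin{align*}
 (a\delta)\cdot\phi=a\cdot\psi,\qquad(\delta b)\cdot\phi=\psi\cdot\sigma^{-1}(b).
\end{align*}
Then $(a(\delta b))\cdot\phi=a\cdot\psi\cdot\sigma^{-1}(b)=((a\delta)b)\cdot\phi$. So $\delta\in M(A)$, and $\psi=\delta\cdot\phi$ because $A^{2}=A$. Uniqueness follows from faithfulness. If $\psi$ is full, then it is faithful, and by co, $\phi=\delta'\cdot\psi$ for some $\delta'\in M(A)$. Faithfulness of $\phi$ and of $\psi$ gives $\delta'\delta=1=\delta\delta'$.
\end{proof}

\subsection{Faithfulness}
The left $B$-module $A$ is \emph{locally projective} if, for every finite set $F\subseteq A$, there are finitely many left $B$-linear maps $f_{k}\colon A\to B$ and $g_{k}\colon B\to A$ with $p=\sum_{k}g_{k}(f_{k}(p))$ for all $p\in F$. If $B$ has local units, we can choose $u\in B$ with $f_{k}(p)u=f_{k}(p)$ for all $k$ and $p\in F$. With $e_{k}=g_{k}(u)$, we then have
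\begin{align}\label{eq:dual-basis}
 p=\sum_{k}f_{k}(p)e_{k}\qquad\text{for all }p\in F.
\end{align}

\begin{theorem}\label{thm:faithful}
If $B$ has local units and the left $B$-module $A$ is locally projective, then $\phi$ is faithful.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:automorphism}, the space $N=\{a\in A:\phi(aA)=0\}$ is equal to $\{a\in A:\phi(Aa)=0\}$. It is therefore an ideal of $M(A)$, and we have to show that $N=0$.

Let $a\in N$ and $c\in A$. Applying \eqref{eq:dual-basis} to the first tensor factors of $\Delta_{B}(a)(c\oo1)$, we get
\begin{align}\label{eq:coideal}
 \Delta_{B}(a)(c\oo1)=\sum_{k}e_{k}\oo n_{k},\qquad n_{k}=\lambda(\upsilon_{k})(a),\quad\upsilon_{k}=c\cdot(\mu_{B}\circ f_{k}).
\end{align}
Since $\phi\cdot a=0$, \eqref{eq:strong} gives $\rho(b\cdot\phi)(a)=0$, and \eqref{eq:fubini} gives $\phi(n_{k}b)=0$ for all $b$. Thus $n_{k}\in N$.

By \eqref{eq:coideal} and (H5), $S(c)\eps_{B}(a)=\sum_{k}S(e_{k})n_{k}\in N$. As $c$ is arbitrary and $\phi$ is full,
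\begin{align*}
 \mu_{B}(B\eps_{B}(a))=\phi(A^{2}\eps_{B}(a))=0,
\end{align*}
so $\eps_{B}(a)=0$. Hence $\eps$ vanishes on $N$, and so does $\lB\eps$, because $\mu_{B}(x\,\lB\eps(n))=\eps(xn)=0$ for $n\in N$. Finally, \eqref{eq:coideal} and (H4) give $ac=\sum_{k}\lB\eps(n_{k})e_{k}=0$. So $a=0$.
\end{proof}

Theorems \ref{thm:uniqueness}, \ref{thm:automorphism}, \ref{thm:element}, \ref{thm:faithful}, Lemma \ref{lem:modular} and their co-versions together prove the Main Theorem.

\section{Compatibility with the structure maps}\label{sec:formulas}

It remains to derive the formulas in \cite[Theorems 6.1.3 and 6.3.1]{T}. We assume no projectivity. Let $\phi$ be a full and faithful left integral with modular automorphism $\sigma$, extended to $M(A)$. By Theorem \ref{thm:element} and op, there are unique invertible $\delta^{+},\delta^{-}\in M(A)$ with
\begin{align*}
 \psi^{+}:=\phi S=\delta^{+}\cdot\phi,\qquad\psi^{-}:=\phi S^{-1}=\phi\cdot\delta^{-}.
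\end{align*}
Passing to op inverts $\sigma$ and interchanges $\delta^{+}$ and $\delta^{-}$. The formulas for the modular automorphism of a right integral follow from those below by co.

\subsection{The base algebras and the antipode}

\begin{proposition}\label{prop:base}
We have $\sigma|_{C}=S^{2}|_{C}$, $\sigma(M(B))=M(B)$ and $S(\delta^{+})=(\delta^{-})^{-1}$. For all $x\in M(B)$, $y\in M(C)$ and $a\in A$,
\begin{gather}
 \phi_{B}(xa)=S^{2}\sigma(x)\,\phi_{B}(a),\qquad\lB\phi(ax)=\lB\phi(a)\,(\sigma S^{2})^{-1}(x),\label{eq:phiB}\\
 x\delta^{-}=\delta^{-}S^{2}\sigma(x),\qquad x\delta^{+}=\delta^{+}\sigma S^{2}(x),\qquad y\delta^{\pm}=\delta^{\pm}S\sigma S(y),\label{eq:normalize}\\
 \delta^{-}\phi_{B}(a)=\lambda(\phi)(a)=\lambda'(\phi)(a)=\lB\phi(a)\delta^{+}.\label{eq:lambda-phi}
\end{gather}
If $A$ has an involution with $S(S(a)^{*})^{*}=a$ and $\phi(a^{*})=\overline{\phi(a)}$ for all $a$, as it has for a measured multiplier Hopf $*$-algebroid, then $\delta^{+}=(\delta^{-})^{*}$.
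\end{proposition}
\begin{proof}
The first assertion is \eqref{eq:base-modular}. The second follows from Theorem \ref{thm:uniqueness}, since $\phi\cdot x=\sigma(x)\cdot\phi$. The third follows from
$\phi(a)=\phi(S^{-1}(a)\delta^{+})=\psi^{-}(S(\delta^{+})a)=\phi(\delta^{-}S(\delta^{+})a)$.

Next, $\phi(xa)=\mu_{B}(\phi_{B}(a)\sigma(x))=\mu_{B}(S^{2}\sigma(x)\phi_{B}(a))$. By uniqueness of factorizations and op, we get \eqref{eq:phiB}. By \eqref{eq:base-modular} for $\psi^{+}$,
\begin{align*}
 \phi(ax\delta^{+})=\phi(S^{2}(x)a\delta^{+})=\phi(a\delta^{+}\sigma S^{2}(x)).
\end{align*}
This gives the second relation in \eqref{eq:normalize}, and op gives the first. Applying $S^{-1}$ to the first and $S$ to the second yields the relations for $y$.

The outer equalities in \eqref{eq:lambda-phi} are \eqref{eq:A} for $\psi^{-}$ and \eqref{eq:B} for $\psi^{+}$. The middle one follows from faithfulness, because by \eqref{eq:fubini} and Lemma \ref{lem:convolution},
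\begin{align*}
 \phi(c\,\lambda(\phi)(a)\,d)=\phi(\rho(d\cdot\phi\cdot c)(a))=\phi(\rho'(d\cdot\phi\cdot c)(a))=\phi(c\,\lambda'(\phi)(a)\,d).
\end{align*}
In the involutive case, $\phi(a^{*}(\delta^{-})^{*})=\overline{\phi(S^{-1}(a))}=\phi(S(a^{*}))=\phi(a^{*}\delta^{+})$.
\end{proof}

\begin{remark}
The modular automorphism of $\psi^{\pm}$ is $\sigma^{\pm}=S^{\mp1}\sigma^{-1}S^{\pm1}$. So the last relations in \eqref{eq:normalize} read $\delta^{-}y=S^{-2}\sigma^{-}(y)\delta^{-}$ and $\delta^{+}y=\sigma^{+}S^{-2}(y)\delta^{+}$. In \cite[Theorem 6.3.1]{T}, the second of these appears with $\delta^{+}$ on the other side in both products, which we take to be a misprint.
\end{remark}

\subsection{The comultiplications and the counit}
The next lemma computes $\Delta_{B}$ on a spanning set of $A$. It applies to right integrals with $g=1$, and by \eqref{eq:lambda-phi} to $\phi$ with $g=\delta^{+}$.

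\begin{lemma}\label{lem:explicit}
Let $\upsilon\in\fA$ and $g\in M(A)$ satisfy $\lambda(\upsilon)(a)=\lB\upsilon(a)g$ for all $a$. Write $b\oo c=\sum_{j}\Delta_{B}(p_{j})(1\oo u_{j})$. Then
\begin{align}
 \lambda(b\cdot\upsilon)(a)\,c&=\sum_{j}\lB\upsilon(ap_{j})\,gu_{j},\label{eq:E1}\\
 \Delta_{B}(\lambda(b\cdot\upsilon)(a))(c\oo d)&=\sum_{j}gu_{j}\oo\lambda(p_{j}\cdot\upsilon)(a)\,d.\label{eq:E2}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:E1}, apply $\lB\upsilon\odot\id$ to $\Delta_{B}(a)(b\oo c)=\sum_{j}\Delta_{B}(ap_{j})(1\oo u_{j})$. Now write $\Delta_{B}(a)(1\oo d)=\sum_{i}r_{i}\oo s_{i}$. By \eqref{eq:coass} and \eqref{eq:E1}, the left side of \eqref{eq:E2} is
\begin{align*}
 \sum_{i,j}\lB\upsilon(r_{i}p_{j})\,gu_{j}\oo s_{i}=\sum_{i,j}gu_{j}\oo S(\lB\upsilon(r_{i}p_{j}))s_{i},
\end{align*}
and this is the right side.
\end{proof}

\begin{theorem}
We have $\eps\cdot\delta^{-}=\eps=\delta^{+}\cdot\eps$ and
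\begin{align*}
 \Delta_{B}\circ\sigma&=(S^{2}\oo\sigma)\circ\Delta_{B}, & \Delta_{B}(\delta^{-})&=\delta^{+}\oo\delta^{-}, & \Delta_{B}(\delta^{+})&=\delta^{+}\oo\delta^{+},\\
 \Delta_{C}\circ\sigma&=(S^{2}\oo\sigma)\circ\Delta_{C}, & \Delta_{C}(\delta^{+})&=\delta^{-}\oo\delta^{+}, & \Delta_{C}(\delta^{-})&=\delta^{-}\oo\delta^{-}.
\end{align*}
\end{theorem}
Here $\Delta_{B}(m)$ is defined for $m\in M(A)$ by $\Delta_{B}(m)\Delta_{B}(a)=\Delta_{B}(ma)$, and $S^{2}\oo\sigma$ acts on operators by conjugation.
\begin{proof}
By op, it suffices to prove the first line and $\eps\cdot\delta^{-}=\eps$. By Proposition \ref{prop:base}, $\sigma|_{C}=S^{2}|_{C}$, and $\delta^{+}x(\delta^{+})^{-1}$ is an element of $M(B)$ that $S$ sends to $\delta^{-}S(x)(\delta^{-})^{-1}$. So $S^{2}\oo\sigma$ and $\delta^{+}\oo\delta^{-}$ are well defined on $\AlA$. Let $b,c,p_{j},u_{j}$ be as in Lemma \ref{lem:explicit}. By Corollary \ref{cor:inclusion} and \eqref{eq:covered}, each of the two families $e^{\pm}=\lambda(b\cdot\psi^{\pm})(a)$ spans $A$.

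For $\upsilon\in A\cdot\fA$, Lemma \ref{lem:convolution} and two applications of \eqref{eq:adjoint} give
\begin{align*}
 \phi(\lambda(\upsilon)(a)\,d)=\phi(a\,\lambda(\upsilon S^{-1})(d))=\phi(\lambda(\upsilon S^{-1})(d)\,\sigma(a))=\phi(d\,\lambda(\upsilon S^{-2})(\sigma(a))).
\end{align*}
Hence $\sigma(\lambda(b\cdot\psi^{+})(a))=\lambda(S^{2}(b)\cdot\psi^{-})(\sigma(a))$ for all $a,b$. By (H6), we also have $S^{2}(b)\oo S^{2}(c)=\sum_{j}\Delta_{B}(S^{2}(p_{j}))(1\oo S^{2}(u_{j}))$. So \eqref{eq:E2} for $\psi^{-}$ and for $\psi^{+}$ yields
\begin{align*}
 \Delta_{B}(\sigma(e^{+}))(S^{2}(c)\oo\sigma(d))&=\sum_{j}S^{2}(u_{j})\oo\sigma(\lambda(p_{j}\cdot\psi^{+})(a)\,d)\\
 &=(S^{2}\oo\sigma)(\Delta_{B}(e^{+})(c\oo d)).
\end{align*}

By \eqref{eq:lambda-phi}, $\lB\phi(\delta^{-}a)\delta^{+}=\delta^{-}\phi_{B}(\delta^{-}a)=\delta^{-}\Psi^{-}(a)$. Comparing \eqref{eq:E1} for $\phi$ and for $\psi^{-}$, we find
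\begin{align*}
 \lambda(b\cdot\phi)(\delta^{-}a)=\delta^{-}\lambda(b\cdot\psi^{-})(a)\qquad\text{for all }a,b.
\end{align*}
Applying $\eps$ gives $\eps(\delta^{-}e^{-})=\phi(\delta^{-}ab)=\psi^{-}(ab)=\eps(e^{-})$, and \eqref{eq:E2} gives
\begin{align*}
 \Delta_{B}(\delta^{-}e^{-})(c\oo d)=\sum_{j}\delta^{+}u_{j}\oo\delta^{-}\lambda(p_{j}\cdot\psi^{-})(a)\,d=(\delta^{+}\oo\delta^{-})\Delta_{B}(e^{-})(c\oo d).
\end{align*}

Finally, put $z=\delta^{+}(\delta^{-})^{-1}$. By \eqref{eq:lambda-phi} and fullness, $B\delta^{+}=\delta^{-}B$. Therefore $Bz=\delta^{-}B(\delta^{-})^{-1}$ and $zB=\delta^{+}B(\delta^{+})^{-1}$, and both lie in $M(B)$ by \eqref{eq:normalize}. Since $B=B^{2}$, we get $z\in M(B)$, and by (H2), $\Delta_{B}(\delta^{+})=(1\oo z)\Delta_{B}(\delta^{-})=\delta^{+}\oo\delta^{+}$.
\end{proof}

\end{document}
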